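\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\def\cc{\mathbb C}
\def\oc{\overline{\mathbb C}}
\def\rr{\mathbb R}
\def\zz{\mathbb Z}
\def\nn{\mathbb N}
\def\hf{\hat f}
\def\cf{\mathcal F}
\def\ck{\mathcal K}
\def\caf{\mathcal A_f}
\def\chf{\mathcal H_f}
\def\diam{\operatorname{diam}}

\title{On dense and nondense horospheres in dynamical laminations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction, outline of the results and plan of the paper}

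Sullivan's dictionary compares Kleinian groups with iterations of a rational function $f$ of degree $d\geq2$. The entry corresponding to the hyperbolic 3-manifold of a group was supplied by M.~Lyubich and Y.~Minsky \cite{lm}. It is the quotient $\chf/\hf$ of a lamination $\chf$ by hyperbolic 3-orbifolds under the lifted dynamics $\hf$. Every leaf has a marked point at infinity, and the horospheres centered there form a second lamination. After deletion of at most four isolated leaves from $\chf$ one gets a space $\chf'$ in which all the three-dimensional leaves are dense. The question is which horospheres are dense.

We call $f$ \emph{exceptional} if it is M\"obius conjugate to one of the following:
\begin{equation}\label{list}
z^{\pm d},\qquad \pm(\text{a Chebyshev polynomial}),\qquad \text{a Latt\`es map}.
\end{equation}
The main theorem of A.~Glutsyuk's paper \cite{g1} states that for nonexceptional $f$ the horospheres in a non-isolated leaf associated to a repelling periodic point are dense in $\chf'/\hf$. He treated the other leaves when the Julia set contains no recurrent critical point. If, in addition, there are no parabolic points, he proved that the horospheric lamination of $\chf'/\hf$ is \emph{minimal}: all its horospheres are dense. He also showed that the horospheres associated to parabolic points are closed, and that for some quadratic polynomials the horospheres over one particular fixed point are not dense in the nonfactorized space $\chf$. The sequel \cite{g2} concerns unique ergodicity, for a class of functions including the hyperbolic and the critically finite ones. To our knowledge, the density theorems of \cite{g1} have not been extended since.

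We obtain the following results for an arbitrary nonexceptional $f$.

-- Theorem \ref{tquot} gives a necessary and sufficient condition for density in the quotient, valid for every leaf and without restrictions on the critical orbits. It also shows that density persists in the frame bundle, unless the Julia set lies in a circle.

-- Theorem \ref{tup} does the same for the nonfactorized lamination. For a periodic leaf it says that the quotient in Glutsyuk's theorem can be omitted, if and only if the Lyapunov exponent of the cycle is not extremal. This holds for infinitely many cycles of every nonexceptional $f$.

-- Theorem \ref{tmin} is a converse to Glutsyuk's minimality theorem. If $f$ satisfies the topological Collet--Eckmann condition, or if its lamination is locally compact, then a recurrent critical point in the Julia set always produces nondense horospheres. In particular, minimality fails for a positive measure set of real quadratic polynomials having no parabolic points. We do not know whether the converse holds when neither of the two hypotheses is satisfied.

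Theorem \ref{tquot} is the counterpart of the criterion of P.~Eberlein \cite{eb} and F.~Dal'bo \cite{da} for negatively curved manifolds; for frame bundles see \cite{ms}. The condition in Theorem \ref{tup} resembles the one found by O.~Landesberg and H.~Oh \cite{lo} in higher rank. Two ideas are taken from \cite{g1}: the semigroup of values of the basic cocycle, and the passage from large univalent local leaves to a periodic leaf. The implication (ii)$\Rightarrow$(i) of Theorem \ref{tquot} is implicit in Subsection 3.1 of that paper. Our treatment of the complex-valued cocycle uses local deck transformations of a Poincar\'e function and Ritt's theorem, in the manner of A.~Eremenko and S.~van Strien \cite{es}. Related non-arithmeticity results for multipliers are proved in \cite{ow,jxz,os}, and homoclinic orbits are used in a similar way in \cite{jx,iu}.

Subsections 1.2 and 1.3 collect what we quote from the literature, and the results are stated in 1.4. The two density criteria are proved in Sections 2 and 3. The existence of nondense horospheres is proved in Sections 4 and 5.

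\subsection{Background material 1: iterations of rational functions}

We set $D_r=\{|z|<r\}$. The sphere carries the metric $|dz|/(1+|z|^2)$, and $B(w,r)$ is the spherical disk of radius $r$ about $w$. The Julia set $J$ is perfect and completely invariant. If an open set $W$ meets $J$, then $f^n(W)\supset J$ for all large $n$. A point is \emph{recurrent} if it belongs to its own $\omega$-limit set.

Latt\`es maps are understood in the wide sense of \cite{mi}. The exceptional functions are exactly the critically finite ones with parabolic orbifold. Hence the iterates of a nonexceptional function are nonexceptional.

\begin{definition}
A repelling periodic point $a$ is \emph{admissible} if it has a nonperiodic backward orbit free of critical points (in the terminology of \cite{g1,klr}, it is not branch-exceptional). Its \emph{exponent} is $\chi(a)=\frac1p\ln|(f^p)'(a)|$, where $p$ is a period. The infimum and the supremum of the exponents of the admissible points are denoted by $\chi_-$ and $\chi_+$.
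\end{definition}

All but finitely many repelling periodic points are admissible. The next statement is a slight variant of one used in \cite{g1,klr}.

\begin{proposition}\label{pre}
Let $a$ be admissible, and let an open set $W$ meet $J$. For every large $n$ there is an $x\in W$ with $f^n(x)=a$ and $(f^n)'(x)\neq0$.
\end{proposition}

\begin{proof}
The backward orbit from the definition is an infinite set, and a forward critical orbit that meets it is finite. So one of its points, $q$, lies on no forward critical orbit. If $q$ has index $-j$ in the backward orbit, take $x\in W$ with $f^{n-j}(x)=q$.
\end{proof}

\begin{proposition}\label{rec}
Let $c$ be a recurrent critical point, $\delta>0$, $h\in\nn$. There exist an $n$ and a component $W\ni c$ of $f^{-n}(B(c,\delta))$ such that $c\in f^i(W)$ for at least $h$ indices $i\in[0,n)$. In particular, $\deg f^n|_W\geq2^h$.
\end{proposition}

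\begin{proof}
Start with $W=B(c,\delta)$. Choose $n'\geq1$ with $f^{n'}(c)\in W$, and replace $W$ by the component of $f^{-n'}(W)$ containing $c$. Do this $h$ times.
\end{proof}

\begin{remark}\label{simply}
Fix a small $\varepsilon_0>0$, less than the distances between distinct critical values and the distances from $J$ to the critical points outside $J$. Suppose that a disk $B$ meets $J$ and that the components of all the sets $f^{-n}(B)$, $n\geq0$, have diameters less than $\varepsilon_0$. Then these components are simply connected. For $n\geq1$ each of them contains at most one critical point, and this point lies in $J$. This follows by induction: a connected finite covering of a disk branched over at most one point is a disk with at most one critical point.
\end{remark}

\begin{theorem}[Ma\~n\'e \cite{ma}, Theorem II]\label{mane}
Let $b\in J$ be neither a parabolic periodic point nor a point of the $\omega$-limit set of a recurrent critical point. For every $\varepsilon>0$ there exist a disk $B$ centered at $b$ and a $\nu\in\nn$ such that each component $W$ of $f^{-n}(B)$, $n\geq0$, satisfies $\diam W<\varepsilon$ and $\deg f^n|_W\leq\nu$.
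\end{theorem}

\begin{theorem}[\cite{be}, Theorem 2; \cite{es}, Corollary 1 and the comment after it]\label{circle}
If a nonempty relatively open subset of $J$ lies in a smooth curve, then $J$ lies in a circle.
\end{theorem}

\begin{definition}
The function $f$ is \emph{topological Collet--Eckmann} (TCE) if there exist $r,\theta\in(0,\frac12)$ such that
\begin{equation}\label{tce}
\diam W\leq e^{-\theta n}\quad\text{for each component $W$ of } f^{-n}(B(w,r)),\quad w\in J,\ n\geq1.
\end{equation}
\end{definition}

By \cite{prs}, this is equivalent to the usual definitions of TCE, and for quadratic polynomials it follows from the Collet--Eckmann condition.

\subsection{Background material 2: laminations, frames and horospheres}

Let $\ck$ be the space of sequences $\phi=(\phi_n)_{n\in\zz}$ of nonconstant meromorphic functions on $\cc$ with $\phi_{n+1}=f\circ\phi_n$. Convergence in $\ck$ means locally uniform convergence of every term. The shift $(\hf\phi)_n=\phi_{n+1}$ is a homeomorphism. It commutes with the continuous action of the affine group by changes of variable. We write $\phi(t+\mu z)$ for the result of the change $z\mapsto t+\mu z$.

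\begin{example}\label{poinc}
Let $a$ be a repelling periodic point, $p$ any of its periods, and $\lambda=(f^p)'(a)$. A \emph{Poincar\'e function} of $a$ is a meromorphic function with
$$\Phi_0(0)=a,\qquad \Phi_0'(0)\neq0,\qquad f^p(\Phi_0(z))=\Phi_0(\lambda z).$$
Its image contains $J$. We always scale it to be univalent on $D_3$. Setting $\Phi_n(z)=f^{n+pl}(\Phi_0(\lambda^{-l}z))$ with $l$ large, we get the \emph{Poincar\'e frame} $\Phi\in\ck$. It satisfies $\hf^p\Phi=\Phi(\lambda z)$. Similarly, a repelling Fatou coordinate at a parabolic periodic point gives a $\phi\in\ck$ with $\hf^q\phi=\phi(z+1)$ for some $q\geq1$.
\end{example}

\begin{theorem}[Ritt \cite{ri}; see \cite{es}, Lemma 2]\label{ritt}
If a Poincar\'e function of $f$ is periodic, then $f$ is exceptional.
\end{theorem}

More generally, each uniformization by $\cc$ of a leaf in the space of backward orbits of $f$ defines an element of $\ck$. Let $\cf$ be the closure of the set of these elements. Its points will be called \emph{frames}; those of Example \ref{poinc} are among them. The affine and the hyperbolic laminations of \cite{lm} are
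$$\caf=\cf/\cc^*,\qquad \chf=\cf/S^1,$$
and $\chf/\hf$ is Hausdorff. Let $\cf'$ be the complement in $\cf$ of the affine orbits of the Poincar\'e frames of non-admissible points, and let $\chf'=\cf'/S^1$.

\begin{proposition}[\cite{lm}, as corrected in \cite{klr}, Sections 2 and 4]\label{minim}
The set $\cf'$ is closed and $\hf$-invariant, and the affine orbit of each of its points is dense in it.
\end{proposition}

The leaf of $\phi$ in $\chf$ is the image of the upper half-space $\cc\times\rr_+$ under $(t,s)\mapsto\phi(t+sz)$. Its \emph{horospheres} and \emph{horoballs} are the images of the sets $\{s=s_0\}$ and $\{s\geq s_0\}$. The same names are used for their projections to $\chf/\hf$. The horosphere $S(\phi)$ through $\phi$ is the projection of the \emph{framed horosphere}
$$\widetilde S(\phi)=\{\phi(t+z)\mid t\in\cc\}\subset\cf.$$

In order to cover the isolated leaves too, we say that a set is \emph{dense in} $X$ whenever its closure contains $X$. Put
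$$Y_0(\phi)=\overline{\widetilde S(\phi)},\qquad Y(\phi)=\overline{\textstyle\bigcup_{n\in\zz}\hf^n\widetilde S(\phi)}.$$
The quotient projections are open, and $S^1$ is compact. Therefore $S(\phi)$ is dense in $\chf'/\hf$ exactly when $Y(\phi)S^1\supset\cf'$, and $\widetilde S(\phi)$ is dense in $\cf'/\hf$ exactly when $Y(\phi)\supset\cf'$. Density in $\chf'$ and in $\cf'$ is expressed in the same way through $Y_0(\phi)$.

\subsection{Main results}

\begin{definition}
Let $V\subset\oc$ be a disk. An \emph{island} of $\phi$ over $V$ of \emph{level} $n\in\zz$ is a holomorphic function $\tau:V\to\cc$ with $\phi_{-n}\circ\tau=\mathrm{id}$. Its \emph{size} $|\tau|$ is the norm of its derivative at the center of $V$.

The frame $\phi$ \emph{has large islands} if over some disk meeting $J$ it has islands of unbounded sizes, their levels being arbitrary. A number $\chi$ is an \emph{island exponent} of $\phi$ if over some disk meeting $J$ there are islands $\tau_k$ of levels $n_k\to+\infty$ with $\frac1{n_k}\ln|\tau_k|\to\chi$.
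\end{definition}

Both notions depend only on the leaf. A Poincar\'e frame has the islands $\lambda^l(\Phi_0|_{D_3})^{-1}$ of levels $pl$. So it has large islands, and $\chi(a)$ is one of its island exponents. Thus the next theorem contains the main theorem of \cite{g1}.

\begin{theorem}\label{tquot}
Let $f$ be nonexceptional and $\phi\in\cf$. The following are equivalent:

(i) the horosphere $S(\phi)$ is dense in $\chf'/\hf$;

(ii) $\phi$ has large islands;

(iii) some compact subset of $\chf/\hf$ meets all the horoballs of the leaf of $\phi$.

\noindent If $J$ does not lie in a circle, they are also equivalent to:

(iv) the framed horosphere $\widetilde S(\phi)$ is dense in $\cf'/\hf$.
\end{theorem}

The restriction on $J$ in (iv) is necessary (Remark \ref{rcircle}). By Picard's theorem every leaf contains a frame with $\phi_0(0)\in J$. Condition (ii) can often be read off its backward orbit.

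\begin{theorem}\label{tsuff}
A frame $\phi\in\cf$ with $\phi_0(0)\in J$ has large islands in each of the following cases:

(a) the sequence $\phi_{-n}(0)$, $n\to+\infty$, has a limit point that is neither a parabolic periodic point nor a point of the $\omega$-limit set of a recurrent critical point;

(b) the projection of the sequence $\hf^{-n}\phi$, $n\to+\infty$, to $\caf$ has a limit point.
\end{theorem}

If $J$ contains no recurrent critical point, case (a) misses only the backward orbits converging to parabolic cycles. This recovers the density theorems of \cite{g1} for critically nonrecurrent functions.

\begin{theorem}\label{tup}
Let $f$ be nonexceptional. Then the exponents of admissible points take infinitely many values, and the following statements hold.

(a) For $\phi\in\cf$, the horosphere $S(\phi)$ is dense in the nonfactorized lamination $\chf'$, if and only if $\phi$ has an island exponent in $(\chi_-,\chi_+)$. In this case $\widetilde S(\phi)$ is dense in $\cf'$, provided that $J$ does not lie in a circle.

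(b) The horospheres in the leaf of an admissible point $a$ are dense in $\chf'$, if and only if $\chi_-<\chi(a)<\chi_+$.
\end{theorem}

In the real quadratic examples of \cite{g1}, Section 5, the function $|f'|$ attains its maximum or minimum over $J$ at the fixed point under consideration. Statement (b) shows that extremality of the exponent is the only possible obstruction.

\begin{theorem}\label{tmin}
Let $f$ be nonexceptional. Suppose that $f$ is TCE or that $\caf$ is locally compact. Then the horospheric lamination of $\chf'/\hf$ is minimal, if and only if $f$ has no parabolic periodic points and no recurrent critical points in $J$.
\end{theorem}

We deduce it from the two following theorems, proved in Sections 4 and 5.

\begin{theorem}\label{tcusp}
Let $f$ be TCE and have a recurrent critical point in $J$. Then there is a $\psi\in\ck$ such that the $2\pi i$-periodic sequence $\psi(e^z)=(\psi_n\circ\exp)_{n\in\zz}$ belongs to $\cf'$.
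\end{theorem}

\begin{theorem}\label{tlc}
If $\caf$ is locally compact and the horospheric lamination of $\chf'/\hf$ is minimal, then $J$ contains no recurrent critical point.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{tmin}]
The ``if'' part is due to Glutsyuk; it also follows from Theorems \ref{tquot} and \ref{tsuff}(a). Conversely, assume minimality. By Theorem \ref{tquot}, all the frames in $\cf'$ have large islands. So do the remaining frames, which lie in periodic leaves.

A parabolic point would give a frame with $\hf^q\phi=\phi(z+1)$. For its islands $\tau$ of large size one has $f^q=\tau^{-1}(\tau+1)$ on a fixed disk. By Koebe's distortion theorem, the right-hand side tends to the identity as $|\tau|\to\infty$, which is absurd.

A recurrent critical point in $J$ is excluded by Theorem \ref{tlc} in the locally compact case. In the TCE case it would give a frame $\psi(e^z)$. The image of an island of this frame contains no disk of radius greater than $\pi$. By Koebe's $\frac14$ theorem, the sizes of its islands over any given disk are bounded, a contradiction.
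\end{proof}

\begin{corollary}
For almost every $c\in[-2,\frac14]$ the quotient horospheric lamination of $z^2+c$ is minimal exactly when $z^2+c$ is hyperbolic. Minimality fails on a set of positive measure.
\end{corollary}

\begin{proof}
Almost every nonhyperbolic real quadratic polynomial is Collet--Eckmann and has a recurrent critical point (\cite{am}, Theorems A and B). The nonhyperbolic parameters have positive measure \cite{ja}.
\end{proof}

The locally compact case applies, for instance, to the Feigenbaum polynomial (see \cite{kl} and the introduction to \cite{klr}), which therefore has nondense horospheres. Local compactness does not hold in general \cite{klr}.

\section{Density in the quotient. Proof of Theorems \ref{tquot} and \ref{tsuff}}

\subsection{The plan of the proof of Theorem \ref{tquot}}

From now on $a$ is an admissible point, and $p$, $\lambda$, $\Phi$ are as in Example \ref{poinc}. We first show that a horosphere with large islands accumulates to the leaf of $\Phi$. Then we spread the accumulation over this leaf by means of a complex-valued cocycle. The first step rests on the following lemma.

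\begin{lemma}\label{resc}
Let $\phi^k,\psi\in\ck$, and let $\tau_k:D_{R_k}\to\cc$ be univalent, $R_k\to\infty$. If $\phi^k_j\circ\tau_k\to\psi_j$ locally uniformly for each $j$, then $\phi^k(\tau_k(0)+\tau_k'(0)z)\to\psi$.
\end{lemma}

\begin{proof}
Write $\tau_k=\tau_k(0)+\tau_k'(0)\sigma_k$. By Koebe's theorem, $\sigma_k$, and hence $\sigma_k^{-1}$, tend to the identity locally uniformly on $\cc$. Compose $\phi^k_j\circ\tau_k$ with $\sigma_k^{-1}$.
\end{proof}

\begin{corollary}\label{conv}
Let $\phi^k\in\ck$, $l_k\to+\infty$, $0<\rho\leq1$. Let holomorphic functions $\tau_k:D_\rho\to\cc$ satisfy $\phi^k_{-pl_k}\circ\tau_k=\Phi_0$. Set $t_k=\tau_k(0)$ and $\mu_k=\lambda^{-l_k}\tau_k'(0)$. Then $\phi^k(t_k+\mu_kz)\to\Phi$. If moreover $\mu_k\to\mu\in\cc^*$, then $\phi^k(t_k+z)\to\Phi(z/\mu)$.
\end{corollary}

\begin{proof}
The functions $\tau_k(\lambda^{-l_k}z)$ are univalent on disks exhausting $\cc$, and $\phi^k_j(\tau_k(\lambda^{-l_k}z))=\Phi_j(z)$ for $j\geq-pl_k$.
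\end{proof}

Set
$$\hat J=\Phi_0^{-1}(J),\qquad \Pi=\{t\mid\Phi_0(t)=a,\ \Phi_0'(t)\neq0\},\qquad \kappa(t)=\frac{\Phi_0'(t)}{\Phi_0'(0)}\quad(t\in\Pi),$$
the derivatives being taken in any chart at $a$. The number $\ln|\kappa(t)|$ is the basic cocycle used in \cite{g1}. For $t\in\Pi$ let $h_t$ be the conformal germ at $0$ with $h_t(0)=t$ and $\Phi_0\circ h_t=\Phi_0$. Then
\begin{equation}\label{deck}
\lambda\Pi\subset\Pi,\qquad h_{\lambda t}(z)=\lambda h_t(z/\lambda),\qquad h_t'(0)=1/\kappa(t).
\end{equation}
Corollary \ref{conv} with $\phi^k=\Phi$, $l_k=k$, $\tau_k=\lambda^kh_t$ gives
\begin{equation}\label{shift}
\Phi(\lambda^kt+z)\to\Phi(\kappa(t)z),\quad\text{as } k\to+\infty.
\end{equation}
The set $\hat J$ is perfect, and
\begin{equation}\label{edense}
E=\textstyle\bigcup_{l\geq0}\lambda^{-l}\Pi\quad\text{is a dense subset of }\hat J.
\end{equation}
To see this, take an open set $O$ meeting $\hat J$, shrink it to avoid the critical points of $\Phi_0$, and apply Proposition \ref{pre} to $\Phi_0(O)$ with $n=pl$.

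\begin{lemma}[Main Lemma]\label{group}
Let $f$ be nonexceptional, and let $G\subset\cc^*$ be the closed subgroup generated by $\kappa(\Pi)$. Then $G\supset\rr_+$. If $J$ does not lie in a circle, then $G=\cc^*$.
\end{lemma}

It is proved in the next subsection.

\begin{corollary}\label{spread}
Let $f$ be nonexceptional. Let $Y\subset\cf$ be closed, invariant under the translations of the variable, and contain $\Phi(\mu z)$ for some $\mu\in\cc^*$. Suppose that $\hf(Y)=Y$, or that $|\kappa|$ takes values on both sides of $1$. Then $YS^1\supset\cf'$. If $J$ does not lie in a circle, then $Y\supset\cf'$.
\end{corollary}

\begin{proof}
The set $M=\{\mu\in\cc^*\mid\Phi(\mu z)\in Y\}$ is closed and nonempty. Hence $\Sigma=\{g\in\cc^*\mid gM\subset M\}$ is a closed semigroup containing $1$. It contains $\kappa(\Pi)$ by (\ref{shift}), and it contains $\lambda^{\pm1}$ if $\hf(Y)=Y$. In both cases $\Sigma$ has elements on both sides of the unit circle.

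We claim that $\Sigma$ is a group. Given $g\in\Sigma$, choose $\alpha\in\Sigma$ and a nondecreasing sequence $j(k)\geq0$ so that $g^k\alpha^{j(k)}$ stays in a compact subset of $\cc^*$. Let it converge along $k_1<k_2<\dots$. Then the elements $g^{k_{i+1}-k_i-1}\alpha^{j(k_{i+1})-j(k_i)}$ of $\Sigma$ tend to $g^{-1}$.

Thus $\Sigma\supset G$. By the Main Lemma, the closed set $YS^1$ contains the affine orbit of $\Phi$. So does $Y$ itself, if $J$ does not lie in a circle. Apply Proposition \ref{minim}.
\end{proof}

\begin{proposition}\label{limit}
Let $\phi_{n_k}(t_k+\mu_kz)$, $|\mu_k|\to\infty$, converge on some domain to a nonconstant function $g$ whose image meets $J$. Then $\phi$ has large islands.
\end{proposition}

\begin{proof}
The set $g^{-1}(J)$ has no isolated points, so it contains a noncritical point of $g$. By Hurwitz's theorem, the approximating functions have convergent inverse branches on a small disk about the image of this point. They give islands of sizes comparable to $|\mu_k|$.
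\end{proof}

\begin{proof}[Proof of Theorem \ref{tquot} modulo Lemma \ref{group}]
Assume (ii). Let $\tau_k$ be islands over $V$ of levels $n_k$, with $|\tau_k|\to\infty$. Proposition \ref{pre} gives an $m$, a $\rho\leq 1$ and a univalent $\sigma:D_\rho\to V$ with $f^m\circ\sigma=\Phi_0$. Then $\phi_{m-n_k}\circ\tau_k\circ\sigma=\Phi_0$, and $(\tau_k\circ\sigma)'(0)\to\infty$ by Koebe's theorem. Passing to a subsequence, choose $l_k\to+\infty$ with $\lambda^{-l_k}(\tau_k\circ\sigma)'(0)\to\mu\in\cc^*$. Corollary \ref{conv} for the frames $\hf^{m-n_k+pl_k}\phi$ shows that $\Phi(z/\mu)\in Y(\phi)$. Now Corollary \ref{spread} yields (i), and also (iv) if $J$ does not lie in a circle. Obviously (iv) implies (i).

Assume (i). Then $\Phi(z/k)\in Y(\phi)S^1$ for all $k\in\nn$. So there are $n_k$, $t_k$, $\mu_k$ with $|\mu_k|=k$ and $(\hf^{n_k}\phi)(t_k+\mu_kz)\to\Phi$. Proposition \ref{limit} gives (ii).

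Under (ii), every horosphere $S(\phi(kz))$ is dense in $\chf'/\hf$. Pick a point in each of them so that these points converge in the quotient. Together with their limit they form the compact set required in (iii).

Finally, assume (iii). The quotient projection is open and the spaces are second countable. Hence there is a sequence $(\hf^{n_k}\phi)(t_k+\mu_kz)$ with $|\mu_k|\to\infty$ that converges in $\cf$. Picard's theorem and Proposition \ref{limit} give (ii).
\end{proof}

\subsection{The group generated by the cocycle. Proof of the Main Lemma \ref{group}}

By (\ref{edense}) there is a $t\in\Pi\setminus\{0\}$. Let $h=h_t$ be univalent on $D_\rho$.

\medskip
\textbf{Claim 1.} \emph{One has $h'(\hat J\cap D_\rho)\subset G$.}

\begin{proof}
Let $z\in D_\rho$ and $\lambda^lz\in\Pi$, $l\geq0$. Applying $f^{pl}$ to the identity $\Phi_0\circ h=\Phi_0$, we get $\Phi_0(\lambda^lh(\zeta))=\Phi_0(\lambda^l\zeta)$. Differentiation at $\zeta=z$ shows that $\lambda^lh(z)\in\Pi$ and
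$$\kappa(\lambda^lh(z))\,h'(z)=\kappa(\lambda^lz).$$
So $h'(E\cap D_\rho)\subset G$. It remains to use (\ref{edense}).
\end{proof}

\textbf{Claim 2.} \emph{The function $h'$ is not constant.}

\begin{proof}
Otherwise $h$ is affine, and $h_{\lambda t}=h+(\lambda-1)t$ by (\ref{deck}). Both maps preserve $\Phi_0$ on the whole plane. So $\Phi_0$ has the period $(\lambda-1)t\neq0$, contrary to Theorem \ref{ritt}.
\end{proof}

Suppose first that $J$ lies in a circle. After a conjugation, $J\subset\rr\cup\{\infty\}$ and $a\neq\infty$. Then $f$ is real, and so is $\Phi_0$ after a rotation of the variable. By univalence, $\hat J\cap D_3\subset\rr$. Since $\lambda\hat J=\hat J$ and $\lambda\in\rr$, we get $\hat J\subset\rr$. Hence $G\subset\rr^*$. The two claims and the perfectness of $\hat J$ show that $G$ is not discrete. Therefore $G\supset\rr_+$.

Now suppose that $J$ does not lie in a circle and that $G\neq\cc^*$. Some nontrivial character of $\cc^*$ is trivial on $G$. It has the form $e^\zeta\mapsto\exp(i\operatorname{Im}(\xi\zeta))$ with $\xi\neq0$. The harmonic function $v=\operatorname{Im}(\xi\ln h')$ on $D_\rho$ is nonconstant by Claim 2. It maps $\hat J\cap D_\rho$ to $2\pi\zz$ by Claim 1. Its critical points are isolated, so $\hat J\cap D_\rho$ contains a noncritical one. Near this point $\hat J$ lies in a smooth level curve of $v$. We may take the point in $D_3$, where $\Phi_0$ is univalent. This contradicts Theorem \ref{circle} and proves the Main Lemma. \qed

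\begin{remark}\label{rcircle}
Let $J$ lie in a circle. We have seen that $\hat J$ lies in a line. By Proposition \ref{minim} and Hurwitz's theorem, $\psi_0^{-1}(J)$ lies in a line for each $\psi\in\cf'$, and the direction of this line depends continuously on $\psi$. The direction is preserved by $\hf$ and by translations, but not by rotations. So (iv) fails for every frame in $\cf'$.
\end{remark}

\subsection{Backward orbits that give large islands. Proof of Theorem \ref{tsuff}}

It suffices to find $n_k\to+\infty$ and $\mu_k\in\cc^*$ such that
\begin{equation}\label{gk}
g_k(z)=\phi_{-n_k}(\mu_kz)\quad\text{converge near $0$ to a nonconstant function } g.
\end{equation}
Indeed, $g(0)\in J$. For each small $\rho$, the sets $g_k(D_\rho)$ with large $k$ contain a fixed neighborhood of $g(0)$. Hence $\phi_0(\mu_kD_\rho)=f^{n_k}(g_k(D_\rho))\supset J$ for large $k$. Since $\rho$ is arbitrarily small, this forces $|\mu_k|\to\infty$, and Proposition \ref{limit} applies.

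In case (b), statement (\ref{gk}) holds by the definition of the topology of $\caf$.

Consider case (a), and let $\phi_{-n_k}(0)\to b$, where $b$ is as in Theorem \ref{mane}. We may assume that $\phi\in\cf'$, since periodic leaves have large islands. Take $\varepsilon<\varepsilon_0$ with $B(a,2\varepsilon)\subset\Phi_0(D_1)$, and take $B$, $\nu$ from Theorem \ref{mane}. Identify $(B,b)$ with $(D_1,0)$ by a M\"obius map, and let $B_s\subset B$ correspond to $D_s$.

\medskip
\textbf{Claim 3.} \emph{There is an $\eta>0$ such that for all $\psi\in\cf'$ the inclusion $\psi_0(\overline D_1)\subset B_{1/2}$ implies $\psi_0(D_{1+\eta})\subset\overline B$.}

\begin{proof}
The first inclusion is an open condition and the second is a closed one. So it is enough to consider $\psi$ in the affine orbit of $\Phi$.

Let $\Phi_0(t)\in B$. For large $l$ the component $W$ of $f^{-pl}(B)$ through $\Phi_0(\lambda^{-l}t)$ lies in $\Phi_0(D_1)$. The domain $\lambda^l(\Phi_0|_{D_1})^{-1}(W)$ contains $t$ and is mapped by $\Phi_0$ properly onto $B$. Thus each component of $\Phi_0^{-1}(B)$ is simply connected (Remark \ref{simply}) and covers $B$ with degree at most $\nu$.

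The same is then true for the component $\Omega\supset\overline D_1$ of $\psi_0^{-1}(B)$. In a uniformizing coordinate, $\psi_0|_\Omega$ is a Blaschke product with at most $\nu$ factors. Wherever its modulus is less than $\frac12$, some factor has modulus less than $2^{-1/\nu}$. So the connected set $\overline D_1$ is covered by at most $\nu$ hyperbolic disks in $\Omega$ of a radius depending only on $\nu$. Hence its hyperbolic diameter is bounded in terms of $\nu$. By Koebe's theorem, the distances from its points to $\partial\Omega$ are uniformly comparable to $\operatorname{dist}(0,\partial\Omega)\geq1$.
\end{proof}

For large $k$ let $\mu_k>0$ be the greatest number with $\phi_{-n_k}(D_{\mu_k})\subset B_{1/3}$. By Claim 3, a subsequence of the functions $g_k$ converges on $D_{1+\eta}$. The limit sends $0$ to $b$ and some point of $\partial D_1$ to $\partial B_{1/3}$. This proves (\ref{gk}) and Theorem \ref{tsuff}. \qed

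\section{Density before factorization. Proof of Theorem \ref{tup}}

\subsection{The plan of the proof of Theorem \ref{tup}}

The shift $\hf$ is no longer at our disposal. So we use the second alternative in Corollary \ref{spread}, and we have to control the levels of islands together with their sizes. The following lemma, proved in 3.2, tells when that alternative holds.

\begin{lemma}\label{expo}
(1) If $|\kappa(t)|>1$ for some $t\in\Pi$, then there are admissible points with exponents greater than $\chi(a)$ and arbitrarily close to it.

(2) If $\chi(b)>\chi(a)$ for some admissible $b$, then $|\kappa(t)|>1$ for some $t\in\Pi$.

\noindent Both statements remain true with all the inequalities reversed.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{tup} modulo Lemma \ref{expo}]
By the Main Lemma, $|\kappa|\not\equiv1$. So by (1) there are infinitely many exponents. For the proof of (a) we may therefore choose $a$ with $\chi_-<\chi(a)<\chi_+$.

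Let $S(\phi)$ be dense in $\chf'$. Then $\Phi$ is a limit of frames $\phi(t+\omega z)$, $|\omega|=1$. Their islands have the same levels and sizes as those of $\phi$. Fix a disk $V\Subset\Phi_0(D_1)$ centered at $a$. By Hurwitz's theorem, for every $l$ the frame $\phi$ has an island over $V$ of level $pl$ whose size is within a factor $2$ of that of $\lambda^l(\Phi_0|_{D_3})^{-1}$. So $\chi(a)$ is an island exponent of $\phi$.

Conversely, let $\tau_k$ be islands over a disk $V$ meeting $J$, of levels $n_k\to+\infty$, with $\ln|\tau_k|=\chi n_k+o(n_k)$ and $\chi_-<\chi<\chi_+$. Take admissible $b$, $c$ with $\chi(b)<\chi<\chi(c)$. Let $p$ be a common period of $a$, $b$, $c$. We may assume that all $n_k$ are congruent modulo $p$.

Let $g_b$, $g_c$ be the local inverses of $f^p$ fixing $b$, $c$. Let $O_b$, $O_c$, $O_a$ be small disks in the linearizing charts at $b$, $c$, $a$. Shrinking them in this order, we find by Proposition \ref{pre} inverse branches
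$$\sigma_0:O_b\to V,\qquad\sigma_1:O_c\to O_b,\qquad\sigma_2:O_a\to O_c$$
of iterates $f^{m_0}$, $f^{m_1}$, $f^{m_2}$, with $m=m_0+m_1+m_2\equiv n_k\pmod p$. We may assume that they have relatively compact images, and derivatives bounded away from $0$ and $\infty$. Set $l_k=[\sqrt{n_k}]$ and $I_k=(n_k-m)/p-l_k$. For $0\leq i\leq I_k$ the function
$$\tau_{k,i}=\tau_k\circ\sigma_0\circ g_b^{\,i}\circ\sigma_1\circ g_c^{\,I_k-i}\circ\sigma_2\circ\Phi_0$$
is defined on a fixed disk $D_\rho$, and $\phi_{-pl_k}\circ\tau_{k,i}=\Phi_0$. By Koebe's theorem, uniformly in $k$ and $i$,
$$s_{k,i}:=\ln|\lambda^{-l_k}\tau_{k,i}'(0)|=\ln|\tau_k|-p\bigl(i\chi(b)+(I_k-i)\chi(c)+l_k\chi(a)\bigr)+O(1).$$
For large $k$ we have
$$s_{k,0}=(\chi-\chi(c)+o(1))n_k<0,\qquad s_{k,I_k}=(\chi-\chi(b)+o(1))n_k>0,$$
while $s_{k,i+1}-s_{k,i}=O(1)$. So the numbers $s_{k,i_k}$ are bounded for suitable $i_k$. Corollary \ref{conv}, with $\phi^k=\phi$ and along a subsequence, gives $\Phi(z/\mu)\in Y_0(\phi)$ for some $\mu$. By (2), $|\kappa|$ takes values on both sides of $1$. Corollary \ref{spread} for $Y_0(\phi)$ finishes the proof of (a).

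Now let $a$ be any admissible point. By (a), the horospheres of its leaf are all dense or all nondense, and they are dense if $\chi_-<\chi(a)<\chi_+$. Let $\chi(a)=\chi_-$. Then $|\kappa|\geq1$ on $\Pi$, by (1). Suppose that $\Phi(t_k+\omega_kz)\to\Phi(\mu z)$, $|\omega_k|=1$. Hurwitz's theorem gives $z_k\to0$ with $t_k+\omega_kz_k\in\Pi$ and $|\kappa(t_k+\omega_kz_k)|\to|\mu|$. Hence $|\mu|\geq1$, and $S(\Phi)$ is not dense. If $\chi(a)=\chi_+$, the same argument gives $|\mu|\leq1$. This proves (b).
\end{proof}

\subsection{The cocycle and the exponents. Proof of Lemma \ref{expo}}

(1) Note that $t\neq0$. For large $l$ the map $\lambda^{-l}h_t$ contracts a fixed disk about $0$ into itself. Its fixed point $y_l$ is nonzero and tends to $0$. For $y$ near $y_l$ we have
$$f^{pl}\bigl(\Phi_0(\lambda^{-l}h_t(y))\bigr)=\Phi_0(y).$$
So $a_l=\Phi_0(y_l)$ is a fixed point of $f^{pl}$ with multiplier $\lambda^l/h_t'(y_l)=\lambda^l(\kappa(t)+o(1))$. Since $a\neq a_l\to a$, the points $a_l$ are admissible for large $l$. Their exponents are
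$$\chi(a_l)=\chi(a)+\frac{\ln|\kappa(t)|+o(1)}{pl}.$$

(2) Let $p$ be a common period of $a$ and $b$. Let $\beta=(f^p)'(b)$, and let $\Psi_0$ be a Poincar\'e function of $b$. By Proposition \ref{pre}, $\Phi_0$ takes the value $b$ at some noncritical point, and $\Psi_0$ takes the value $a$ at some noncritical point $s$. The former fact gives a conformal germ $h$ at $0$ with $\Phi_0\circ h=\Psi_0$. For large $l$ we get $\Phi_0(\lambda^lh(\beta^{-l}z))=\Psi_0(z)$ near $s$. Therefore $t_l=\lambda^lh(\beta^{-l}s)$ lies in $\Pi$, and
$$\kappa(t_l)=\Bigl(\frac\beta\lambda\Bigr)^l\frac{\Psi_0'(s)}{\Phi_0'(0)\,h'(\beta^{-l}s)}.$$
This tends to $\infty$ if $\chi(b)>\chi(a)$, and to $0$ if $\chi(b)<\chi(a)$. \qed

\section{Periodic frames created by critical recurrence. Proof of Theorem \ref{tcusp}}

\subsection{The plan of the proof of Theorem \ref{tcusp}}

We look for a small annulus of large modulus with two properties. First, some iterate of $f$ covers it without branching and with high degree. In the limit this covering becomes the exponential. Second, the further iterates, rescaled to the size of the annulus, converge on the whole plane. They give $\psi$. The rescaling is in the spirit of Zalcman's lemma \cite{za}, but here the scale has to satisfy both requirements at once. We find it by counting.

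Let $r$, $\theta$ be as in (\ref{tce}). For each $w\in\oc$ fix a rotation $R_w$ of the sphere with $R_w(0)=w$. For integers $u\geq0$ set
$$\Delta(w,u)=R_w(D_{e^{-u}}).$$
This is a spherical disk about $w$ of radius between $\frac12e^{-u}$ and $e^{-u}$.

Fix $u_0$ so that for all $w\in J$ one has $\Delta(w,u_0)\subset B(w,r)$, and all components of $f^{-n}(\Delta(w,u_0))$, $n\geq0$, have diameters less than $\varepsilon_0$. For large $n$ this follows from (\ref{tce}), and the finitely many remaining $n$ are dealt with by increasing $u_0$.

For $x\in J$, $n\geq1$, $u\geq u_0$ let $W(x,n,u)$ be the component of $f^{-n}(\Delta(f^n(x),u))$ containing $x$. Let $h(x,n,u)$ be the number of $i\in[0,n)$ for which $f^i(W(x,n,u))$ contains a critical point. It is nonincreasing in $u$. By Remark \ref{simply}, $W(x,n,u)$ is simply connected, and with $h=h(x,n,u)$,
\begin{equation}\label{count}
f^n|_{W(x,n,u)}\ \text{has degree at least $2^h$ and at most $h$ critical values.}
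\end{equation}

\begin{lemma}\label{deep}
For all large $H\in\nn$ there exist $x\in J$ and integers $m\geq H$, $U\geq u_0$ such that $W(x,m,U)$ contains a critical point of $f$, and
$$H\leq h(x,m,U)\leq h(x,m,u_0)<2H,\qquad U/H\to\infty\ \text{ as } H\to\infty.$$
\end{lemma}

For $w\in J$ let $N_w(u)$ be the least $n\geq0$ with $f^n(\Delta(w,u))\not\subset B(f^n(w),r)$. It is nondecreasing in $u$. If this inclusion holds for some $n\geq1$, then $e^{-u}\leq\diam\Delta(w,u)\leq e^{-\theta n}$. Hence
\begin{equation}\label{time}
N_w(u)\leq1+u/\theta.
\end{equation}
Set $C=4/\theta$. We call an integer $u\geq1$ \emph{regular for} $w$ if
$$N_w(u)-N_w(u-s)\leq Cs\quad\text{for all } s=0,\dots,u.$$

\begin{lemma}\label{regular}
(1) For every $w\in J$ and $U\in\nn$, at least $U/2$ integers in $[1,U]$ are regular for $w$.

(2) Let $u_k\to\infty$ be regular for $w_k\in J$, and set $N_k=N_{w_k}(u_k)$. Then $N_k\to\infty$, and there is a $\psi\in\ck$ such that, along a subsequence,
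$$\psi^k_j(z):=f^{N_k+j}(R_{w_k}(e^{-u_k}z))\to\psi_j(z)$$
locally uniformly on $\cc$ for each $j\in\zz$.
\end{lemma}

The two lemmas are proved in 4.2 and 4.3.

\begin{proof}[Proof of Theorem \ref{tcusp} modulo Lemmas \ref{deep} and \ref{regular}]
All the objects below depend on $H\to\infty$. Take $x$, $m$, $U$ from Lemma \ref{deep}, and set $w=f^m(x)$. Choose integers $K\to\infty$ with $K\leq H$ and $KH/U\to0$. For $u_0+K\leq u\leq U-K$ consider the annulus
$$A(u)=\Delta(w,u-K)\setminus\overline{\Delta(w,u+K)}.$$
The map $f^m|_{W(x,m,u_0)}$ has fewer than $2H$ critical values. Each of them lies in $A(u)$ for at most $2K$ integers $u$. For large $H$ we have $4KH+2K+u_0<U/2$. So by Lemma \ref{regular}(1) there is a $u$ in the above range that is regular for $w$ and such that $A=A(u)$ contains none of these critical values. Note that $u\geq K\to\infty$.

Set $W=W(x,m,u-K)$, so that $W(x,m,U)\subset W\subset W(x,m,u_0)$. In uniformizing coordinates, $f^m:W\to\Delta(w,u-K)$ is a Blaschke product of degree $\nu\geq2^H$. Every component of $W\cap f^{-m}(A)$ is mapped onto $A$, so it comes arbitrarily close to the boundary circle. A thin collar of this circle is connected and is mapped into $A$. Hence $W\cap f^{-m}(A)$ is connected. It is thus an unbranched cyclic covering of $A$ of degree $\nu$.

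Lift the universal covering of $A$ to it. We get a holomorphic map $\gamma:\{|\operatorname{Re}z|<K\}\to W$ such that
$$f^m(\gamma(z))=R_w(e^{-u}e^z),\qquad \gamma(z)=\gamma(z')\iff z-z'\in2\pi i\nu\zz.$$
In particular, $\gamma$ is univalent on $D_K$.

We now lift $\gamma$ to the leaf of $\Phi$. The domain $W$ contains a critical point $c_0\in J$, which along a subsequence does not depend on $H$. The map $\gamma$ omits $c_0$, since $f^m(c_0)\notin A$. Moreover, $\diam W\leq e^{-\theta m}\to0$. Choose $t_0$ with $\Phi_0(t_0)=c_0$. Then $\Phi_0$ restricts to an unbranched covering of a punctured neighborhood of $c_0$ by a punctured neighborhood of $t_0$. So for large $H$ we have $\gamma|_{D_K}=\Phi_0\circ\tau$, where $\tau:D_K\to\cc$ is holomorphic, and univalent because $\gamma|_{D_K}$ is.

Set $N=N_w(u)$. By Lemma \ref{regular}(2), along a subsequence,
$$(\hf^{m+N}\Phi)_j(\tau(z))=f^{N+j}(R_w(e^{-u}e^z))\to\psi_j(e^z)\quad\text{for each } j.$$
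By Lemma \ref{resc}, the frames $(\hf^{m+N}\Phi)(\tau(0)+\tau'(0)z)\in\cf'$ converge to $\psi(e^z)$. The set $\cf'$ is closed, so it contains the limit.
\end{proof}

\subsection{High degree with few critical values. Proof of Lemma \ref{deep}}

Apply Proposition \ref{rec} with $h=2H$ and $\delta<\frac12e^{-u_0}$, and take for $x$ a preimage of $c$ in $W$. This shows that there are $x\in J$ and $n$ with $h(x,n,u_0)\geq2H$. Choose such a pair with \emph{the least possible} $n$.

Set $W_i=f^i(W(x,n,u_0))$, and call $i\in[0,n)$ \emph{critical} if $W_i$ contains a critical point. The index $0$ is critical, since otherwise $(f(x),n-1)$ would be a better pair. Let $m$ be the $(H+1)$-st critical index in increasing order. Set
$$L=n-m,\qquad U=[\theta L]-1.$$
Then $H\leq m<n$, and $h(x,m,u_0)<2H$ by the choice of $n$.

Let us show that $L/H\to\infty$. Fix $P\in\nn$. No critical point in $J$ is periodic, and $\diam W_i\leq e^{-\theta(n-i)}$. So there is an $L_0>P$, independent of $H$, with the following property: if $i\leq n-L_0$, then a critical point lying in $W_i$ lies in none of $W_{i+1},\dots,W_{i+P}$. There are at least $H$ critical indices in $[m,n)$ and at most $2d-2$ critical points. Therefore
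$$H\leq L_0+(2d-2)(L/P+1).$$
Since $P$ is arbitrary, $L/H\to\infty$. Hence $U/H\to\infty$, and $U\geq u_0$ for large $H$.

Finally, $\diam W_m\leq e^{-\theta L}<\frac12e^{-U}$. Thus $W_m\subset\Delta(f^m(x),U)$ and $W_0\subset W(x,m,U)$. So the latter domain contains a critical point, and the $H$ critical indices preceding $m$ all contribute to $h(x,m,U)$. \qed

\subsection{Regular scales. Proof of Lemma \ref{regular}}

(1) We use the argument of Pliss's lemma \cite{pl}; for good scales of Collet--Eckmann maps compare \cite{pr}. Set $F(u)=Cu-N_w(u)$. An integer $u$ is regular exactly when $F(u)=\max_{0\leq v\leq u}F(v)$. Also, $F(u)\leq F(u-1)+C$. So the running maximum of $F$ grows only at regular integers, each time by at most $C$. By (\ref{time}), the number of regular integers in $[1,U]$ is at least
$$\frac{F(U)-F(0)}C\geq U-\frac{1+U/\theta}C=\frac{3U-\theta}4\geq\frac U2.$$

(2) One has $N_k\to\infty$, because $f$ is Lipschitz. Fix integers $s\geq0$ and $j<-Cs$. For large $k$, regularity gives $0\leq N_k+j<N_{w_k}(u_k-s)$. So $\psi^k_j(D_{e^s})$ lies in a spherical disk of radius $r$, and the sequence $(\psi^k_j)_k$ is normal on $D_{e^s}$. Composing with iterates of $f$, we get the same for every $j\in\zz$.

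The diagonal process yields meromorphic limits $\psi_j$ on $\cc$ with $\psi_{j+1}=f\circ\psi_j$. By the definition of $N_k$, the set $\psi_0^k(D_1)$ is not contained in $B(\psi^k_0(0),r)$. So $\psi_0$ is nonconstant, and hence so is every $\psi_j$. \qed

\section{Locally compact laminations. Proof of Theorem \ref{tlc}}

\subsection{The plan of the proof of Theorem \ref{tlc}}

Assume the hypotheses of the theorem. Let $T$ be the set of frames $\phi\in\cf'$ for which there is a holomorphic $\tau:D_1\to\cc$ with
$$\phi_0\circ\tau=\Phi_0,\qquad\tau(0)=0,\qquad\tau'(0)=1.$$
Local compactness makes $T$ compact. Minimality then shows that near every island there is one at least twice as large, with uniform bounds on the distance and on the change of level. This leads to the following lemma, whose conclusion is incompatible with critical recurrence.

\begin{lemma}\label{valence}
There exist $\delta>0$ and $\nu\in\nn$ with the following property. For all $\phi\in T$ and $n\leq0$, the component of $\phi_n^{-1}(B(\phi_n(0),2\delta))$ containing $0$ is bounded, and $\phi_n$ takes no value more than $\nu$ times there.
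\end{lemma}

\begin{proof}[Proof of Theorem \ref{tlc} modulo Lemma \ref{valence}]
Suppose that $c\in J$ is a recurrent critical point. Take $n$ and $W$ from Proposition \ref{rec}, with the above $\delta$ and with $2^h>\nu$. By (\ref{edense}) there is a $t\in E$ with $\Phi_0(t)\in W$.

Take $l$ so large that $pl\geq n$, $\lambda^lt\in\Pi$, and $h_{\lambda^lt}$ is defined on $D_1$; see (\ref{deck}). Set $\mu=1/\kappa(\lambda^lt)$. Then $\phi=\Phi(\lambda^lt+\mu z)$ belongs to $T$, and $\phi_{n-pl}(z)=\Phi_n(t+\lambda^{-l}\mu z)$. By Lemma \ref{valence}, the component $\Omega\ni t$ of $\Phi_n^{-1}(B(\Phi_n(t),2\delta))$ is bounded, and $\Phi_n$ is at most $\nu$-valent on it.

Let $\widetilde W\ni t$ be the component of $\Phi_0^{-1}(W)$. We have $\Phi_n(\widetilde W)\subset B(c,\delta)\subset B(\Phi_n(t),2\delta)$, so $\widetilde W\subset\Omega$. Being bounded, $\widetilde W$ is mapped by $\Phi_0$ properly onto $W$. Hence $\Phi_n=f^n\circ\Phi_0$ has degree at least $2^h>\nu$ on $\widetilde W$, a contradiction.
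\end{proof}

\subsection{Chains of islands. Proof of Lemma \ref{valence}}

\textbf{Claim 1.} \emph{The set $T$ is compact.}

\begin{proof}
It is closed, by the compactness of the class of normalized univalent functions. The normalization $\phi_0'(0)=\Phi_0'(0)$, in a fixed chart at $a$, defines a continuous local section of $\cf\to\caf$ through $\Phi$. So a neighborhood of $\Phi$ is homeomorphic to the product of $\cc^*$ and an open subset of $\caf$. Hence $\Phi$ has a compact neighborhood $Q$ in $\cf$.

Consider the homeomorphism $\Lambda\phi=(\hf^p\phi)(z/\lambda)$ of $\cf$. By Corollary \ref{conv}, $\Lambda^k\phi^k\to\Phi$ for every sequence $\phi^k\in T$. Therefore $\Lambda^k(T)\subset Q$ for some $k$.
\end{proof}

\textbf{Claim 2.} \emph{There is an $R\in\nn$ such that for each $\phi\in T$ there are $n$, $t$, $\mu$ with}
$$(\hf^n\phi)(t+\mu z)\in T,\qquad|n|\leq R,\quad|t|\leq R,\quad|\mu|\geq2.$$

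\begin{proof}
Recall that $\Phi_0$ is univalent on $D_3$. So $\Phi$ has an open neighborhood $\mathcal U\subset\cf'$ such that each $\psi\in\mathcal U$ admits a holomorphic $\tau:D_1\to\cc$ with $\psi_0\circ\tau=\Phi_0$, $|\tau(0)|<1$ and $|\tau'(0)|>\frac23$. Then $\psi(\tau(0)+\tau'(0)z)\in T$.

Let $\phi\in T$. The horosphere $S(\phi(3z))$ is dense in the quotient. So $(\hf^n\phi)(t'+\mu'z)\in\mathcal U$ for some $n$, $t'$, $\mu'$ with $|\mu'|=3$. The same triple works in a neighborhood of $\phi$. By Claim 1, finitely many triples serve the whole of $T$. Take $t=t'+\mu'\tau(0)$ and $\mu=\mu'\tau'(0)$.
\end{proof}

Consider the compact set
$$X=\{(\hf^j\psi)(s+z)\mid\psi\in T,\ |j|\leq R,\ |s|\leq R\}.$$
Let $\phi\in T$. Repeated use of Claim 2 gives frames $(\hf^{n_k}\phi)(t_k+\mu_kz)\in T$ with $n_0=t_0=0$, $\mu_0=1$, and
$$|n_{k+1}-n_k|\leq R,\qquad|t_{k+1}-t_k|\leq R|\mu_k|,\qquad|\mu_{k+1}|\geq2|\mu_k|.$$
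Summing a geometric progression, we get $|t_k|\leq R|\mu_k|$. Hence
\begin{equation}\label{inx}
(\hf^n\phi)(\mu_kz)\in X,\quad\text{whenever } |n-n_k|\leq R.
\end{equation}
The spherical derivative $\|\psi_0'(0)\|$ is bounded on $X$, so $\|\phi_{n_k}'(0)\|\to0$. On the other hand, $\phi_0'(0)\neq0$ and $\phi_0(0)=a$ is repelling. So the numbers $\|\phi_n'(0)\|$ are all positive and tend to infinity as $n\to+\infty$. It follows that $n_k\to-\infty$. Thus every $n\leq0$ satisfies (\ref{inx}) for some $k$.

The conclusion of the lemma is not affected by a scaling of the variable. It therefore remains to prove it for the functions $\psi_0$, $\psi\in X$, with uniform $\delta$ and $\nu$. Given $\psi$, choose a circle about $0$ in $D_1$ on which $\psi_0\neq\psi_0(0)$. For small $\delta$ this circle encloses the component in question, both for $\psi$ and for all nearby frames. By the argument principle, the valence on $D_1$ is also bounded on a neighborhood of $\psi$. Finitely many such neighborhoods cover $X$. This proves Lemma \ref{valence} and Theorem \ref{tlc}. \qed

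\end{document}
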